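\documentclass[11pt,reqno]{amsproc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lm}{Lemma}
\newtheorem*{tm*}{Theorem}
\newtheorem*{mtm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\numberwithin{lm}{section}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\StSp}{StSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Kt}{\mathrm K_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\up}[2]{{}^{#1}{#2}}
\renewcommand{\labelenumi}{\theenumi{\rm)}}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{A short proof of the local--global principle for symplectic $\Kt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Lavrenov's local--global principle for the symplectic Steinberg group directly from the Steinberg relations, using fractional powers of the variable and one commutator identity.
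\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the symplectic $\Kt$-version of two patching theorems that came out of the work on Serre's problem~\cite{Q,Su}. In both of them $R$ is a commutative ring and $\mathfrak m$ runs over its maximal ideals.

\begin{tm*}[Quillen]
A finitely generated projective $R[t]$-module comes from $R$ by extension of scalars as soon as each of its localisations comes from $R_{\mathfrak m}$.
\end{tm*}

\begin{tm*}[Suslin]
For $n\geq3$, a matrix $g\in\GL_n(R[t])$ with $g(0)=1$ is elementary as soon as it is elementary over each $R_{\mathfrak m}[t]$.
\end{tm*}

For Steinberg groups the corresponding statement is due to Tulenbaev~\cite{T} in the linear case, and to Sinchuk and Lavrenov~\cite{Si,LS} for the simply-laced types. The symplectic case is the following theorem of Lavrenov~\cite{L2}; see~\cite{B} for a recent application to graded rings.

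\begin{mtm}
Suppose that $R$ is a commutative ring with $1$, that $n\geq3$, and that $g\in\StSp_{2n}(R[t],\,tR[t])$. Then
\begin{enumerate}
\item $g=1$ if and only if $g_{\mathfrak m}=1$ in $\StSp_{2n}(R_{\mathfrak m}[t])$ for all maximal ideals $\mathfrak m$;
\item $g$ belongs to the image of $\StSp_{2n-2}(R[t])$ if and only if $g_{\mathfrak m}$ belongs to the image of $\StSp_{2n-2}(R_{\mathfrak m}[t])$ for all maximal ideals $\mathfrak m$.
\end{enumerate}
\end{mtm}

The difficulty is to make elements with denominators act on a relative Steinberg group. Lavrenov starts from his basis-free presentation of $\StSp_{2n}$, which is the subject of a separate paper~\cite{L1}, compares two presentations of the relative group, and then lifts transvections with denominators. A different method was found by Voronetsky in his work on the centrality of $\Kt$~\cite{V1,V2}, see also~\cite{LSV}. He replaces the relative group by a pro-group and obtains the action by \emph{root elimination}: one root can be dropped from the presentation. For odd unitary groups, which include the symplectic ones, this is done in \cite[\S\S7--10]{V2}, and for isotropic reductive groups in~\cite{V4}.

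We take the idea of root elimination from these papers, and our Lemmas~\ref{elim}--\ref{exc} are counterparts, for ordinary groups, of results on pro-groups in~\cite{V2,V3,V4}. Two things make the present proof shorter. First, we adjoin to Tulenbaev's ring $R\ltimes tR_a[t]$ all the roots $t^{1/2^k}$. This does no harm to the patching argument, while the relative Steinberg group becomes the group given by the usual relations over the ideal. So neither pro-objects nor new presentations are needed. Second, long and short roots are both eliminated by a single identity, Lemma~\ref{key}. The resulting proof is self-contained. In particular, it does not use the centrality of $\Kt$ or any information about local rings.

Here is the plan. Section~1 fixes notation and contains two elementary lemmas. In Section~2 we state the elimination lemma and use it to describe the relative Steinberg group. The Main Theorem is derived in Section~3, and the elimination lemma is proved in Section~4.

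\section{Absolute Steinberg groups}

All rings and algebras are commutative and associative. Rings have a unit, algebras need not have one. We fix $n\geq3$. We write $\up gh=ghg\inv$ and $[g,\,h]=ghg\inv h\inv$, so that
\begin{equation}\label{comm}
[gg',\,h]=\up g{[g',\,h]}\cdot[g,\,h],\qquad [g,\,hh']=[g,\,h]\cdot\up h{[g,\,h']}.
\end{equation}

Indices run over $\pm1,\ldots,\pm n$, and \emph{the indices $i$, $j$, $k$ in one formula always have distinct absolute values}. Let $\ep_1,\ldots,\ep_n$ be a basis of $\mathbb R^n$ and $\ep_{-i}=-\ep_i$. The root system $\Phi$ of type $\mathrm C_n$ consists of the short roots $\ep_i+\ep_j$ and the long roots $2\ep_i$. A \emph{plane} is a two-dimensional linear subspace of $\mathbb R^n$.

\begin{df}
For an algebra $I$, the \emph{symplectic Steinberg group} $\St(I)=\StSp_{2n}(I)$ has generators $x_\beta(u)$, where $\beta\in\Phi$, $u\in I$. With the notation
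$$
S_{ij}(u)=S_{ji}(u)=x_{\ep_i+\ep_j}(u),\quad S_i(u)=x_{2\ep_i}(u),\quad X_{ij}(u)=S_{i,-j}(-u\sign j),
$$
its defining relations are
\begin{align}
&x_\beta(u)\,x_\beta(v)=x_\beta(u+v),\tag{S1}\\
&[x_\beta(u),\,x_\gamma(v)]=1\quad\text{if }\beta\neq\pm\gamma,\ \beta+\gamma\notin\Phi,\tag{S2}\\
&[X_{ij}(u),\,S_{jk}(v)]=S_{ik}(uv),\tag{S3}\\
&[X_{ij}(u),\,S_j(v)]=S_{ij}(uv)\,S_i(u^2v),\tag{S4}\\
&[X_{ij}(u),\,S_{ij}(v)]=S_i(2uv).\tag{S5}
\end{align}
\end{df}

This is the presentation used in~\cite{L2}, where $S_i$ is called $X_{i,-i}$; giving each short root element two names removes the signs from the relations. Note that S3 with $-k$ in place of $k$ reads $[X_{ij}(u),\,X_{jk}(v)]=X_{ik}(uv)$.

We say that a relation is \emph{attached} to the pair of roots occurring on its left-hand side, so that S1 is attached to $\{\beta,\beta\}$. Throughout, a \emph{pair} means a pair $\{\beta,\gamma\}$ with $\beta\neq-\gamma$. Every pair has a relation attached to it, and we may write
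\begin{equation}\label{conj}
\up{x_\beta(u)}{x_\gamma(v)}=W_{\beta\gamma}(u,v),
\end{equation}
where $W_{\beta\gamma}(u,v)$ is a fixed word in generators $x_{p\beta+q\gamma}(Nu^pv^q)$ with $p\geq0$, $q\geq1$, $N\in\mathbb Z$.

The relations hold for the elementary symplectic matrices
$$
T_{\ep_i+\ep_j}(u)=1+u(e_{i,-j}\sign j+e_{j,-i}\sign i),\qquad T_{2\ep_i}(u)=1+ue_{i,-i}\sign i,
$$
taken over any ring containing $I$ as an ideal. Let $\phi$ be the homomorphism $x_\beta(u)\mapsto T_\beta(u)$. For a linear form $\lambda$ on $\mathbb R^n$ put $\Phi_\lambda=\{\beta\in\Phi\mid\lambda(\beta)>0\}$, and let $U_\lambda(I)$ be the matrix group generated by the $T_\beta(u)$ with $\beta\in\Phi_\lambda$, $u\in I$. The next lemma is classical, cf.~\cite[\S3]{St}.

\begin{lm}\label{unip}
\begin{enumerate}
\item The group $U_\lambda(I)$ is presented by the generators with roots in $\Phi_\lambda$ and the relations attached to pairs in $\Phi_\lambda$.
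\item If $I$ is an ideal of a ring $B$, $c\in B$ and $\lambda(\beta)\geq0$, then $T_\beta(c)$ normalises $U_\lambda(I)$.
\end{enumerate}
\end{lm}
\begin{proof}
List $\Phi_\lambda$ in order of non-decreasing $\lambda$. The commutator of two generators involves only roots that come after both of them. Hence each element of the group given by the presentation is an ordered product $\prod x_\beta(u_\beta)$. If $\beta=\ep_p+\ep_q$ is the first root with $u_\beta\neq0$, then the matrix of this product has $\pm u_\beta$ in the off-diagonal position $(p,-q)$, and so differs from $1$. This gives a), and b) follows from~\eqref{conj}.
\end{proof}

Thus there is a homomorphism $U_\lambda(I)\to\St(I)$, $m\mapsto\widehat m$, sending $T_\beta(u)$ to $x_\beta(u)$.

To treat both parts of the Main Theorem at once, let $\Psi$ be either the empty set or the subsystem $\mathrm C_{n-1}$ of the roots not involving $\ep_{\pm n}$. Let $H(I)\leq\St(I)$ be generated by the $x_\beta(u)$ with $\beta\in\Psi$. So $H(I)$ is either trivial or the image of $\StSp_{2n-2}(I)$. Both $\St$ and $H$ are functors, and they commute with filtered colimits because every word and every relation involves finitely many elements of the algebra.

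\begin{df}
An algebra $I$ is \emph{admissible} if each finite subset of $I$ is contained in $\tau^2I$ for some $\tau\in I$ such that multiplication by $\tau$ is injective on $I$.
\end{df}

In such an algebra every element can be written as $u^2v$, and hence also as $uv$.

\begin{lm}\label{gen}
Let $I$ be admissible.
\begin{enumerate}
\item For any plane $\Pi$, the $x_\delta(u)$ with $\delta\notin\Pi$ generate $\St(I)$.
\item For any root $\alpha$, the $x_\delta(u)$ with $\delta\in\Psi\setminus\{\alpha\}$ generate $H(I)$.
\end{enumerate}
\end{lm}
\begin{proof}
By S3 and S4,
\begin{align}
S_{ik}(uv)&=[X_{ij}(u),\,S_{jk}(v)],\label{e1}\\
S_{ik}(uv)&=[X_{ik}(u),\,S_k(v)]\,S_i(-u^2v),\label{e2}\\
S_i(u^2v)&=S_{ik}(-uv)\,[X_{ik}(u),\,S_k(v)].\label{e3}
\end{align}
Each formula expresses a generator with root $\alpha$ through roots other than $\pm\alpha$ in some plane containing $\alpha$. Every root gets at least two different planes in this way: use \eqref{e1} and \eqref{e2} for a short root, and \eqref{e3} with two values of $|k|$ for a long one. If $\alpha\in\Pi$, one of these planes meets $\Pi$ only in $\mathbb R\alpha$, which proves a). For b) use \eqref{e2} or \eqref{e3} with $|i|,|k|<n$.
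\end{proof}

\section{Relative Steinberg groups}

Let $A$ be a ring, $I$ an $A$-algebra, and $B=A\ltimes I$ the ring $A\oplus I$ with subring $A$ and ideal $I$. The \emph{relative Steinberg group} $\St(B,\,I)$ is the kernel of $\St(B)\to\St(A)$. For instance, $\St(R[t],\,tR[t])$ consists of the $g$ with $g(0)=1$. We are going to show that for admissible $I$ the relative group is just $\St(I)$, and therefore does not depend on $A$.

\begin{df}
Fix a root $\alpha$. A pair $\{\beta,\gamma\}$ is \emph{missing} if $\alpha\in\mathbb R_{\geq0}\beta+\mathbb R_{\geq0}\gamma$. The group $\Gamma_\alpha$ has the generators $x_\beta(u)$ with $\beta\neq\alpha$, $u\in I$, and the relations attached to the pairs that are not missing.
\end{df}

\begin{lm}[Root elimination]\label{elim}
If $I$ is admissible, then the natural map $\Gamma_\alpha\to\St(I)$ is an isomorphism for every root $\alpha$.
\end{lm}

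The proof occupies Section~4.

\begin{lm}\label{act}
Let $I$ be an admissible $A$-algebra. There is an action of $\St(A)$ on $\St(I)$ in which $x_\beta(c)$ acts by an automorphism $\sigma_\beta(c)$ such that
\begin{equation}\label{sigma}
\sigma_\beta(c)(\widehat m)=\big(T_\beta(c)\,m\,T_\beta(-c)\big)^{\wedge}\qquad\text{for }\lambda(\beta)\geq0,\ m\in U_\lambda(I).
\end{equation}
\end{lm}
\begin{proof}
For $\gamma\neq-\beta$ and $u\in I$, send $x_\gamma(u)$ to $W_{\beta\gamma}(c,u)$. All arguments in this word lie in $I$, so it defines an element of $\St(I)$. If $\lambda(\beta)\geq0$, then on the generators with roots in $\Phi_\lambda$ our assignment agrees with the right-hand side of~\eqref{sigma}, which is a homomorphism $U_\lambda(I)\to\St(I)$.

Consider a defining relation of $\Gamma_{-\beta}$, attached to $\{\gamma,\delta\}$. No non-trivial combination of $\beta$, $\gamma$, $\delta$ with non-negative coefficients is zero, so some $\lambda$ is positive on all three roots. By the previous paragraph, the assignment respects this relation. We get a homomorphism $\Gamma_{-\beta}\to\St(I)$, that is, by Lemma~\ref{elim}, an endomorphism $\sigma_\beta(c)$ of $\St(I)$. It satisfies~\eqref{sigma}.

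Now let $\Pi$ be a plane. For a root $\delta\notin\Pi$ choose $\lambda$ with $\lambda(\Pi)=0$ and $\lambda(\delta)>0$. By~\eqref{sigma}, all the $\sigma_\beta(c)$ with $\beta\in\Pi$ act on the lift of $U_\lambda(I)$ as the corresponding matrices act on $U_\lambda(I)$. The $x_\delta(u)$ generate $\St(I)$ by Lemma~\ref{gen}, so every relation between these matrices holds for the $\sigma_\beta(c)$. In particular, $\sigma_\beta(-c)$ is inverse to $\sigma_\beta(c)$. Since the roots of each Steinberg relation lie in a plane, we have an action of $\St(A)$.
\end{proof}

\begin{lm}[Excision]\label{exc}
Let $I$ be an admissible $A$-algebra and $B=A\ltimes I$.
\begin{enumerate}
\item The natural map $\St(I)\to\St(B,\,I)$ is an isomorphism.
\item If the image of $y\in\St(I)$ lies in $H(B)$, then $y\in H(I)$.
\end{enumerate}
\end{lm}
\begin{proof}
Put $G=\St(I)\rtimes\St(A)$. The map $\St(I)\to\St(B)$ takes $\sigma_\beta(c)$ to conjugation by $x_\beta(c)$. Indeed, this holds by definition on the $x_\gamma(u)$ with $\gamma\neq-\beta$, and they generate $\St(I)$. So there is a homomorphism $G\to\St(B)$.

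Conversely, $U_\lambda(B)=U_\lambda(I)\rtimes U_\lambda(A)$ for each $\lambda$, by Lemma~\ref{unip}\,b). By~\eqref{sigma}, the lifts of the two factors combine into a homomorphism $U_\lambda(B)\to G$. Each Steinberg relation is a relation in some $U_\lambda(B)$. Hence
$$
x_\beta(u+c)\mapsto\big(x_\beta(u),\,x_\beta(c)\big),\qquad u\in I,\ c\in A,
$$
defines a homomorphism $\St(B)\to G$. The two maps are mutually inverse on generators, which proves a).

If $\beta\in\Psi$, then $\sigma_\beta(c)$ sends $x_\gamma(u)$ into $H(I)$ for all $\gamma\in\Psi\setminus\{-\beta\}$. By Lemma~\ref{gen}\,b), it follows that $H(A)$ normalises $H(I)$. Therefore $H(B)$ corresponds to the subgroup $H(I)\rtimes H(A)$ of $G$, whose intersection with $\St(I)$ is $H(I)$.
\end{proof}

\section{Local--global principle}

For $g\in\St(R[t])$ and an element $f$ of a unital $R$-algebra, we write $g(f)$ for the image of $g$ under $t\mapsto f$. For $a\in R$ we write $g_a$ for the image of $g$ in $\St(R_a[t])$.

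\begin{lm}\label{dil}
Let $g\in\St(R[t])$ and $a\in R$ satisfy $g(0)=1$ and $g_a\in H(R_a[t])$. Then $g(a^N)\in H(R)$ for some $N\geq0$.
\end{lm}
\begin{proof}
Consider the $R_a$-algebra
$$
I=\bigoplus_{q\in\mathbb Z[1/2],\ q>0}R_a\,t^q.
$$
It is admissible: take $\tau=t^q$ with $q$ small. Put $B=R\ltimes I$ and $B'=R_a\ltimes I$.

The image of $g$ in $\St(B)$ lies in $\St(B,\,I)$, so by Lemma~\ref{exc}\,a) for $A=R$ it comes from some $y\in\St(I)$. The image of $y$ in $\St(B')$ is the image of $g_a$ under $R_a[t]\subseteq B'$, and thus lies in $H(B')$. By Lemma~\ref{exc}\,b) for $A=R_a$ we get $y\in H(I)$. Hence the image of $g$ in $\St(B)$ lies in $H(B)$.

Next, $B$ is the colimit of the polynomial rings
$$
R[t_0]\to R[t_1]\to R[t_2]\to\cdots,\qquad t_k\mapsto a^{k+2}\,t_{k+1}^2,
$$
where $t_k$ is sent to $a^{-k}t^{1/2^k}\in I$. Indeed, these maps are compatible, and each monomial of $B$ is in the image of $R[t_k]$ for large $k$. A polynomial in the kernel of $R[t_k]\to B$ has zero constant term and is annihilated by a power of $a$, so it vanishes further along the sequence.

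It follows that for some $k$ the image of $g(t_0)$ in $\St(R[t_k])$ lies in $H(R[t_k])$. This image has the form $g(a^Nt_k^{2^k})$, and it remains to put $t_k=1$.
\end{proof}

The last step is the usual argument of Quillen and Suslin.

\begin{proof}[Proof of the Main Theorem]
The ``only if'' parts are clear. Assume that $g(0)=1$ and that $g_{\mathfrak m}\in H(R_{\mathfrak m}[t])$ for all $\mathfrak m$. We must show that $g\in H(R[t])$. Set
$$
J=\{c\in R\mid g(t+cz)\,g(t)\inv\in H(R[t,z])\}.
$$
If $c,c'\in J$ and $r\in R$, then the substitution $z\mapsto rz$ shows that $rc\in J$, and the substitution $t\mapsto t+c'z$ shows that $c+c'\in J$. So $J$ is an ideal.

Let $\mathfrak m$ be a maximal ideal. As $R_{\mathfrak m}$ is the colimit of the $R_a$ with $a\notin\mathfrak m$, we have $g_a\in H(R_a[t])$ for one such $a$. Apply Lemma~\ref{dil} to the ring $R[t,z]$, a new variable $s$, and the element $g(t+sz)\,g(t)\inv$. It gives $a^N\in J$, so $J\not\subseteq\mathfrak m$.

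Thus $1\in J$, that is, $g(t+z)\,g(t)\inv\in H(R[t,z])$. The substitution $(t,z)\mapsto(0,t)$ gives $g\in H(R[t])$.
\end{proof}

\section{Root elimination}

It remains to prove Lemma~\ref{elim}. We fix $\alpha$ and compute in $\Gamma=\Gamma_\alpha$. Our task is to define elements $x_\alpha(u)\in\Gamma$ satisfying the relations attached to the missing pairs. This yields a homomorphism $\St(I)\to\Gamma$ that fixes all the other generators. It is inverse to the natural map, because these generators generate both groups (Lemma~\ref{gen}).

If $\alpha$ lies strictly between two roots, then the roots of their plane form a system of type $\mathrm A_2$ or $\mathrm C_2$. So, besides the pairs containing $\alpha$, the missing pairs are
\begin{align*}
\text{for }\alpha=2\ep_i\colon\quad&\{\ep_i-\ep_k,\,2\ep_k\},\ \ \{\ep_i-\ep_k,\,\ep_i+\ep_k\}\ \text{ for all }k;\\
\text{for }\alpha=\ep_i+\ep_k\colon\quad&\{\ep_i-\ep_j,\,\ep_j+\ep_k\}\ \text{ for all }j,\\
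&\{\ep_i-\ep_k,\,2\ep_k\},\ \ \{\ep_k-\ep_i,\,2\ep_i\},\ \ \{2\ep_i,\,2\ep_k\}.
\end{align*}
The relations attached to all other pairs hold in $\Gamma$, and we use them freely.

\begin{lm}\label{plane}
Let $\Pi$ be a plane containing $\alpha$, let $z\in\Gamma$ be a word in generators with roots in $\Pi$, and let $\beta\notin\Pi$ be a root.
\begin{enumerate}
\item If $\phi(z)$ commutes with $T_\beta(v)$, then $z$ commutes with $x_\beta(v)$.
\item If $\phi(z)=T_\alpha(u)$, then the relations attached to $\{\alpha,\beta\}$ hold with $z$ in place of $x_\alpha(u)$.
\end{enumerate}
\end{lm}
\begin{proof}
Choose $\lambda$ with $\lambda(\Pi)=0$ and $\lambda(\beta)>0$. Let $V\leq\Gamma$ be generated by the $x_\delta(v)$ with $\delta\in\Phi_\lambda$. Since $\lambda(\alpha)=0$, no pair in $\Phi_\lambda$ is missing, so $\phi$ is injective on $V$ by Lemma~\ref{unip}. Nor is a pair $\{\gamma,\delta\}$ missing when $\gamma\in\Pi\setminus\{\alpha\}$ and $\delta\in\Phi_\lambda$, so $z$ normalises $V$ by~\eqref{conj}. Thus each equality to be proved is an equality between elements of $V$, and it holds after applying~$\phi$.
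\end{proof}

\begin{lm}\label{key}
Let $\alpha$ be $2\ep_i$ or $\ep_i+\ep_k$. Then for all $u,v,w\in I$ we have in $\Gamma$
$$
S_{ij}(uv^2w)\,[X_{ik}(uv),\,S_k(w)]=[X_{ij}(u),\,S_{jk}(vw)]\,[X_{ij}(u),\,S_j(v^2w)].
$$
\end{lm}
\begin{proof}
Put $g=X_{ij}(u)$, $h=X_{jk}(v)$, $h'=X_{ik}(uv)$, $s=S_k(w)$, and
$$
d=[h,\,s]=S_{jk}(vw)\,S_j(v^2w).
$$
We show that both sides are equal to $[g,\,d]$.

We have $\up gh=h'h$, $\up gs=s$ and $\up{h'}d=S_{ij}(uv^2w)\,d$. By~\eqref{comm},
$$
\up gd=[h'h,\,s]=S_{ij}(uv^2w)\,d\,[h',\,s].
$$
By Lemma~\ref{plane}\,a) for the plane $\langle\ep_i,\ep_k\rangle$, the element $[h',\,s]$ commutes with both factors of $d$. So $[g,\,d]$ is the left-hand side.

Again by~\eqref{comm}, $[g,\,d]$ is the right-hand side provided that $S_{jk}(vw)$ commutes with $[g,\,S_j(v^2w)]$. For $\alpha=2\ep_i$ this follows from Lemma~\ref{plane}\,a) for the plane $\langle\ep_i,\ep_j\rangle$. For $\alpha=\ep_i+\ep_k$ it follows from S4 and S2.
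\end{proof}

\begin{proof}[Proof of Lemma~\ref{elim} for $\alpha=2\ep_i$]
Following~\eqref{e3}, put
$$
z_k(u,w)=S_{ik}(-uw)\,[X_{ik}(u),\,S_k(w)].
$$
Lemma~\ref{key} becomes
$$
S_{ij}(uv^2w)\,S_{ik}(uvw)\,z_k(uv,w)=S_{ik}(uvw)\,S_{ij}(uv^2w)\,z_j(u,v^2w).
$$
The first two factors commute, so
\begin{equation}\label{long}
z_k(uv,w)=z_j(u,v^2w).
\end{equation}
Suppose that $u^2w=u'^2w'$. Write $u=\tau v$ and $u'=\tau v'$, where multiplication by $\tau$ is injective. Then $v^2w=v'^2w'$, so $z_k(u,w)=z_k(u',w')$ by~\eqref{long}. Hence $z_k(u,w)=f_k(u^2w)$ for a function $f_k\colon I\to\Gamma$. Every element of $I$ has the form $u^2v^2w$, so \eqref{long} also gives $f_k=f_j$ whenever $|j|\neq|k|$. As $n\geq3$, all the $f_k$ coincide. We define $S_i$ to be this function. The missing relations S4 for $\{\ep_i-\ep_k,\,2\ep_k\}$ hold by construction.

A root $\beta\neq\pm\alpha$ lies outside one of the planes $\langle\ep_i,\ep_k\rangle$, so Lemma~\ref{plane}\,b) gives the relations attached to $\{\alpha,\beta\}$. In particular, $S_i$ commutes with $S_k$, $S_{ik}$ and $X_{ik}$.

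Expanding $[X_{ik}(\tau),\,S_k(w)S_k(w')]$ by~\eqref{comm} and cancelling the factors $S_{ik}$, we now get $S_i(\tau^2w+\tau^2w')=S_i(\tau^2w)\,S_i(\tau^2w')$. This is S1, since any two elements of $I$ lie in some $\tau^2I$. Finally, expanding $[X_{ik}(u)X_{ik}(v),\,S_k(w)]$ by~\eqref{comm}, we get
$$
S_{ik}(uw+vw)\,S_i\big((u+v)^2w\big)=[X_{ik}(u),\,S_{ik}(vw)]\,S_{ik}(uw+vw)\,S_i(u^2w+v^2w).
$$
Therefore $[X_{ik}(u),\,S_{ik}(vw)]=S_i(2uvw)$, which is S5.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{elim} for $\alpha=\ep_i+\ep_k$]
Following~\eqref{e2}, put
$$
z(u,w)=[X_{ik}(u),\,S_k(w)]\,S_i(-u^2w).
$$
After cancelling $S_i(u^2v^2w)$ on the right, Lemma~\ref{key} becomes
$$
S_{ij}(uv^2w)\,z(uv,w)=[X_{ij}(u),\,S_{jk}(vw)]\,S_{ij}(uv^2w).
$$
The two factors on the left commute by Lemma~\ref{plane}\,a), so for every $j$
\begin{equation}\label{short}
z(uv,w)=[X_{ij}(u),\,S_{jk}(vw)].
\end{equation}
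If $uw=u'w'$, write $u=\tau v$ and $u'=\tau v'$ as before. Then $vw=v'w'$, so $z(u,w)=z(u',w')$ by~\eqref{short}. We may thus define $x_\alpha(uw)=z(u,w)$. The relation S4 for $\{\ep_i-\ep_k,\,2\ep_k\}$ holds by construction, and \eqref{short} gives
\begin{equation}\label{short2}
[X_{ij}(u),\,S_{jk}(v)]=x_\alpha(uv)\quad\text{for all }j.
\end{equation}

So $x_\alpha(u)$ is a word in each of two different planes through $\alpha$. A root $\beta\neq\pm\alpha$ lies outside one of them, and Lemma~\ref{plane}\,b) gives the relations attached to $\{\alpha,\beta\}$. In particular, $x_\alpha$ commutes with $S_{jk}$. By~\eqref{comm}, the left-hand side of~\eqref{short2} is then additive in $v$. This gives S1, since any two elements of $I$ lie in some $\tau I$.

Interchanging $i$ and $k$, we obtain a function $x'_\alpha$ that satisfies S4 for $\{\ep_k-\ep_i,\,2\ep_i\}$ and the remaining instances $[X_{kj}(u),\,S_{ji}(v)]=x'_\alpha(uv)$ of S3. Put $\eta=\sign j$. Then $X_{kj}(u)=S_{-j,k}(-\eta u)$ and $S_{ji}(v)=X_{i,-j}(\eta v)$, so \eqref{short2} for the index $-j$ gives
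$$
x'_\alpha(uv)=[X_{i,-j}(\eta v),\,S_{-j,k}(-\eta u)]\inv=x_\alpha(-uv)\inv=x_\alpha(uv).
$$
Hence $x'_\alpha=x_\alpha$.

Only the pair $\{2\ep_i,\,2\ep_k\}$ is left. In $\Gamma$ we have
$$
S_k(u^2v)=S_{kj}(-uv)\,[X_{kj}(u),\,S_j(v)],
$$
and $S_i$ commutes with each generator on the right. So $S_i$ commutes with $S_k$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} C.~Bhaumik, \emph{Graded version of local-global principle for Steinberg and Chevalley groups}, arXiv:2611.23853.

\bibitem{L1} A.~Lavrenov, \emph{Another presentation for symplectic Steinberg groups}, J. Pure Appl. Algebra \textbf{219} (2015), 3755--3780.

\bibitem{L2} A.~Lavrenov, \emph{A local--global principle for symplectic $\Kt$}, Doc. Math. \textbf{23} (2018), 653--675; arXiv:1606.06548.

\bibitem{LS} A.~Lavrenov, S.~Sinchuk, \emph{On centrality of even orthogonal $\Kt$}, J. Pure Appl. Algebra \textbf{221} (2017), 1134--1145.

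\bibitem{LSV} A.~Lavrenov, S.~Sinchuk, E.~Voronetsky, \emph{Centrality of $\Kt$ for Chevalley groups: a pro-group approach}, arXiv:2009.03999.

\bibitem{Q} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem{Si} S.~Sinchuk, \emph{On centrality of $\Kt$ for Chevalley groups of type $\mathrm E_l$}, J. Pure Appl. Algebra \textbf{220} (2016), 857--875.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Su} A.~Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. \textbf{11} (1977), 221--238.

\bibitem{T} M.~Tulenbaev, \emph{The Steinberg group of a polynomial ring}, Math. USSR Sb. \textbf{45} (1983), no.~1.

\bibitem{V1} E.~Voronetsky, \emph{Centrality of $\Kt$-functor revisited}, J. Pure Appl. Algebra \textbf{225} (2021), 106547.

\bibitem{V2} E.~Voronetsky, \emph{Centrality of odd unitary $\Kt$-functor}, arXiv:2005.02926.

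\bibitem{V3} E.~Voronetsky, \emph{Cosheaves of Steinberg pro-groups}, arXiv:2305.18611.

\bibitem{V4} E.~Voronetsky, \emph{Locally isotropic Steinberg groups I. Centrality of the $\Kt$-functor}, Algebra i Analiz \textbf{37} (2025), no.~3, 22--74.

\end{thebibliography}

\end{document}
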